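\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\dist{\operatorname{dist}}
\def\Leb{\operatorname{Leb}}
\def\A{\mathcal A}\def\B{\mathcal B}\def\K{\mathcal K}\def\Y{\mathcal Y}
\def\PP{\mathbb P}

\begin{document}
\title{Exact interval maps without $\sigma$-finite absolutely continuous invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $C^\infty$ unimodal maps with negative Schwarzian derivative and a flat critical point which are conservative and exact, but have no $\sigma$-finite absolutely continuous invariant measure. We also find such examples among contracting Lorenz maps of every finite critical order, including piecewise quadratic ones.
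\end{abstract}

\section{Introduction and main results}

We consider two families of maps of $I=[-1,1]$, with parameter $a\in(1,2]$. They are the unimodal maps
\begin{equation}\tag{U}
f_a(x)=a\bigl(1-\varphi(|x|)\bigr)-1
\end{equation}
and, for fixed $\rho>1$, the contracting Lorenz maps
\begin{equation}\tag{L}
f_a(x)=\begin{cases}a(1-|x|^\rho)-1,&x\le0,\\ 2x^\rho-1,&x>0.\end{cases}
\end{equation}
In (U), $\varphi$ is a \emph{flat profile}. This means that $\varphi$ is a $C^\infty$ increasing homeomorphism of $[0,1]$, with positive derivative and negative Schwarzian derivative on $(0,1]$ and with $\varphi'(1)\ge1$, such that near $0$ the function $\varphi'/\varphi$ is decreasing and
\[
\ell(x):=\frac{x\varphi'(x)}{\varphi(x)}\to\infty\quad(x\to0),\qquad \ell(x)\le x^{-\kappa}\ \text{ for some }\kappa>0 .
\]
Examples are $\varphi(x)=\exp((1-x^{-d})/d)$ for any $d>0$. The \emph{core} of $f_a$ is $[f_a^2(0),f_a(0)]$ in (U) and $[-1,f_a(0)]$ in (L).

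By an \emph{acim} we mean a non-zero $\sigma$-finite invariant measure which is absolutely continuous with respect to Lebesgue measure. A map is \emph{conservative} if it has no wandering set of positive Lebesgue measure. It is \emph{exact} if its tail $\sigma$-algebra is trivial modulo null sets.

Johnson \cite{Jo} showed that a conservative unimodal map need not have a finite acim. Whether it must have a $\sigma$-finite one is an old problem. For negative Schwarzian derivative, Hofbauer and Keller \cite{HK} gave a positive answer when the critical orbit stays in a Cantor set. Martens \cite{Ma} extended this to multimodal maps, and conjectured that some conservative quadratic maps have no acim. For non-recurrent flat critical points, see \cite{BM,Zw}. The closest earlier work is that of Al-Khal, Bruin and Jakobson \cite{ABJ}. They constructed quadratic maps with an acim that is infinite on every interval, and proved in their setting that an absolutely continuous invariant measure is either $\sigma$-finite or infinite on every set of positive length.

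Maps without an acim are known among smooth circle homeomorphisms \cite{Ka,FG}, among smooth maps of the two-torus \cite{HS}, and among $C^1$ expanding circle maps \cite{BH,AB}. As far as we know, no conservative $C^2$ unimodal map without an acim has been found. We show that such maps exist.

\begin{theorem}\label{t1}
For every flat profile $\varphi$ there is a parameter $a$ such that the $C^\infty$ unimodal map {\rm(U)} is conservative and exact on its core and has no acim.
\end{theorem}

Flatness is not needed if the two sides of the critical point have different critical values.

\begin{theorem}\label{t2}
For every $\rho>1$ there is a parameter $a$ such that the Lorenz map {\rm(L)} is conservative and exact on its core and has no acim.
\end{theorem}

For $\rho=2$ the example is piecewise quadratic. Martens' conjecture for the quadratic family itself is not settled here.

The examples come from repeated perturbation of maps with finite critical orbits. A first perturbation creates a short periodic interval $J$, as in \cite{Jo}, into which typical orbits fall. After a second, much smaller one, they leave $J$ again, but extremely close to the critical orbit. This is where flatness, or the discontinuity, is used. We let the critical orbit carry them to a long periodic orbit which is well spread among the points that avoid $J$ for an unusually long time. At those points any invariant density must be well above its typical value. As this happens on arbitrarily small scales, it contradicts the Lebesgue density theorem. Ergodicity passes to the limit through finitely many branches of bounded distortion, by the argument that Cui and Wang \cite{CW} use for exponential maps.

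\medskip
The examples are in fact generic. Let $X$ be the closure in $(1,2]$ of the set of special parameters. These are, roughly, the unstable parameters at which the map is mixing and $0$ is preperiodic; see Definition \ref{special}.

\begin{theorem}\label{t3}
In both families, $X$ is a perfect set containing $2$. For all $a$ in a dense $G_\delta$ subset of $X$, the map $f_a$ is conservative and exact on its core and has no acim.
\end{theorem}

\section{Construction}

In this section we prove Theorem \ref{t3}, which contains the other two theorems. The two families are treated together.

\smallskip
\noindent\emph{Some notation}. We often drop the parameter and write $f=f_a$ and $v=f(0)$. In (L) we put $\varphi(x)=x^\rho$, so that $\ell\equiv\rho$. In (U), $p$ is the positive fixed point of $f$. The Lebesgue measure of $E$ is $|E|$, and $\Leb_E$ is the restriction of Lebesgue measure to $E$. A \emph{branch} is a diffeomorphism $f^n:T\to f^n(T)$ of open intervals, where $T,\dots,f^{n-1}(T)$ avoid $0$. The \emph{distortion} of $g$ is $\sup|g'|/\inf|g'|$.

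We use three standard facts; see \cite[Chapters II--IV]{MS}.
\begin{itemize}
\item (Koebe) Let $g:T^+\to V^+$ be a diffeomorphism with non-positive Schwarzian derivative. Let $V\subset V^+$ be an interval such that both components of $V^+\setminus V$ have length at least $\xi|V|$. Then $g$ has distortion at most $(1+1/\xi)^2$ on $g^{-1}(V)$. Consequently $|g^{-1}(V)|\le25|T^+|/\xi$ if $\xi\ge1$.
\item (Singer) A non-repelling periodic orbit of $f$ attracts a critical value or an endpoint of $I$.
\item (Ma\~n\'e) A compact forward invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its periodic points are hyperbolic repelling. This applies to sets avoiding $0$ in (L), after modifying $f$ near $0$.
\end{itemize}

\subsection{Some lemmas}

We first isolate an obstruction which is stable under perturbation. Given open intervals $Y$ and $J$, let $\nu(y,n)$ be the number of visits of $y,f(y),\dots,f^n(y)$ to $Y$ before the last visit to $J$. If $J$ is not visited, put $\nu(y,n)=0$.

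\begin{definition}
An open interval $Y$ is \emph{$(M,\eta)$-overloaded} if there are an open interval $J$, an integer $N$ and Borel sets $S_1,S_2,\dots\subset Y$ such that
\begin{itemize}
\item[(i)] $1\le\nu(y,n)\le N$ for $y\in S_n$;
\item[(ii)] every point lies in at most $MN$ of the sets $S_n$;
\item[(iii)] the density of $\sum_nf^n_*\Leb_{S_n}$ exceeds $4N$ on a set $E\subset Y$ with $|E|>\eta|Y|$.
\end{itemize}
\end{definition}

\begin{lemma}\label{obstruction}
Let $Y$ be $(M,\eta)$-overloaded for $f_a$. Then it is so for all nearby parameters. Moreover, if $\mu$ is an acim with density $h$, $t>0$ and $A=\{t\le h\le2t\}$, then $|Y\setminus A|\ge\eta|Y|/(M+1)$.
\end{lemma}

\begin{proof}
Property (iii) survives if we keep only finitely many $S_n$ and replace them by large compact subsets. We may choose these subsets so that their first $n$ iterates avoid $0$, $\partial Y$ and $\partial J$. For nearby parameters, (i) and (ii) are then unchanged, and the density in (iii) changes little in $L^1$. This proves the first claim.

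The second rests on a form of Kac's formula. Let $S_{n,j}=\{y\in S_n:\nu(y,n)=j\}$. If $y\in S_n$ and $y'=f^{n-n'}(y)\in S_{n'}$ with $n'<n$, then $\nu(y,n)>\nu(y',n')$. So for fixed $j$ and $r$ the sets $f^{-(r-n)}(S_{n,j})$, $n\le r$, are disjoint. By invariance, for any Borel set $E'$,
\[
\sum_{n\le r}\mu(S_{n,j}\cap f^{-n}E')=\sum_{n\le r}\mu\bigl(f^{-(r-n)}S_{n,j}\cap f^{-r}E'\bigr)\le\mu(E').
\]
Take $E'=E\cap A$, let $r\to\infty$ and sum over $j\le N$. By (ii) and (iii),
\[
2tN|E'|\ge N\mu(E')\ge t\sum_n|S_n\cap A\cap f^{-n}E'|\ge t\bigl(4N|E'|-MN|Y\setminus A|\bigr).
\]
Hence $|E'|\le M|Y\setminus A|$, and $\eta|Y|<|E|\le(M+1)|Y\setminus A|$.
\end{proof}

Next we give a condition for an interval to be overloaded. A \emph{scheme} consists of open intervals $J\subset V$ and finitely many branches $F=f^{n_\alpha}:Z_\alpha\to V$, $\alpha\in\A$, onto $V$. The intervals $Z_\alpha$ are disjoint and have closures in $V$, and $f^i(Z_\alpha)\cap J=\emptyset$ for $0\le i<n_\alpha$. We measure lengths in units of $|V|$ and put $w=|J|$. Let $g_\alpha=(F|Z_\alpha)^{-1}$. For a word $\omega=\omega_1\dots\omega_n$, let $g_\omega=g_{\omega_1}\circ\dots\circ g_{\omega_n}$ and $Z_\omega=g_\omega(V)$. We require:
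\begin{itemize}
\item[(A1)] Every $g_\omega$ has distortion at most $2$. Moreover $e^{-1/w}\le|Z_\alpha|\le1/4$ and $\sum_\alpha|Z_\alpha|\ge1-2w$.
\end{itemize}
Put $\sigma_n=\sum_{\omega\in\A^n}|Z_\omega|$ and $\PP_n(\omega)=|Z_\omega|/\sigma_n$. By (A1),
\begin{equation}\label{qm}
\frac12\le\frac{|Z_{\omega\omega'}|}{|Z_\omega||Z_{\omega'}|}\le2,\qquad(1-4w)\sigma_n\le\sigma_{n+1}\le\sigma_n .
\end{equation}

A periodic sequence $(\alpha_j)$ in $\A$ is \emph{$L$-balanced} if the frequency of every $\omega\in\A^{L+1}$ in it lies strictly between $\PP_{L+1}(\omega)/20$ and $20\PP_{L+1}(\omega)$. Such sequences exist. Indeed, by \eqref{qm}, the law under $\PP_n$ of any $L+1$ consecutive letters is within a factor $16$ of $\PP_{L+1}$. So it suffices to concatenate all words of a large length $n$, with multiplicities nearly proportional to $\PP_n$.

Given such a sequence, let $(q_j)$ be the $F$-orbit with $q_j\in Z_{\alpha_j}$. Fix an even multiple $P>L$ of its period, and let $\Lambda=\log(F^P)'(q_0)$. We consider intervals $Y$, disjoint from $V$, with the following properties.
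\begin{itemize}
\item[(A2)] There is a branch $f^{n_Y}$ from $Y$ onto $V$, with $f^i(Y)\cap(Y\cup J)=\emptyset$ for $0<i<n_Y$. If $\pi$ is its inverse, then $\pi$ and all $\pi\circ g_\omega$ have distortion at most $2$. There is $\B\subset\A$, with $b:=\sum_{\alpha\in\B}|Z_\alpha|\ge w$, such that $f^{n_\alpha-n_Y}(Z_\alpha)=Y$ for $\alpha\in\B$. No other $f^i(Z_\alpha)$ with $\alpha\in\A$ and $0\le i<n_\alpha$ meets $Y$.
\item[(A3)] There is a Borel map $\theta(x)=f^{\tau(x)}(x)$ from a subset $J'\subset J$ to one side of $q_0$ in $V$, with $\nu(x,\tau(x))=0$. In the coordinate $s=-\log|y-q_0|$, the density of $\theta_*\Leb_{J'}$ on $[s_0,\infty)$ is at least $\psi(s)$. Here $s_0\ge3\Lambda$, $\psi\ge0$ is non-increasing, and $\int_{s_0+2\Lambda}^\infty\psi\ge c_0w$.
\end{itemize}

\begin{lemma}\label{load}
For every $c_0>0$ there are $K\ge1$ and $M,\eta,w_0>0$ with the following property. Suppose that a scheme has $w\le w_0$, that $K/w\le L\le2K/w$, and that $(\alpha_j)$ is $L$-balanced. Then every $Y$ satisfying {\rm(A2)} and {\rm(A3)} is $(M,\eta)$-overloaded.
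\end{lemma}

\begin{proof}
The constants $c_i,C_i$ and those implied by $\lesssim$ and $\asymp$ depend only on $c_0$. We choose $K$ at the end, and $w_0$ after $K$. By \eqref{qm}, for $i\ne j$,
\begin{equation}\label{marg}
\PP_n(\omega_i=\alpha)\asymp|Z_\alpha|,\qquad\PP_n(\omega_i=\alpha,\ \omega_j=\alpha')\lesssim|Z_\alpha||Z_{\alpha'}| .
\end{equation}

\emph{Step 1: entering $J$.} For $n\le1/w$ we have $\sigma_n\gtrsim1$. By \eqref{marg} and Markov's inequality, the words with at most $C_1b/w$ letters in $\B$ have $\PP_n$-measure at least $1/2$. Take all these words, for all $n\le1/w$. The intervals $\pi g_\omega(J)$ are disjoint. Mapping each of them onto $J$ pushes Lebesgue measure to a measure whose density on $J$ is
\[
\sum_\omega|(\pi g_\omega)'|\gtrsim|Y|\sum_\omega|Z_\omega|\gtrsim|Y|/w .
\]
Follow this map by $\theta$. We obtain a map $\Theta$, defined on a subset of $Y$ by varying iterates of $f$, which pushes Lebesgue measure to a measure with $s$-density $\gtrsim|Y|\psi(s)/w$. At the time when $y$ reaches $\Theta(y)$, its count $\nu$ lies between $1$ and $N:=\lceil C_1b/w\rceil+1\asymp b/w$.

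\emph{Step 2: good words.} Put $\lambda_\alpha=-\log|Z_\alpha|$ and $H=\sum_\alpha|Z_\alpha|\lambda_\alpha\ge1/2$. Since $\log|F'|\le2\lambda_\alpha$ on $Z_\alpha$ and the sequence is balanced,
\begin{equation}\label{Lam}
\Lambda\lesssim PH .
\end{equation}
Let $S(\omega)=\sum_i\lambda_{\omega_i}$ on $\A^L$. Using \eqref{marg} and $\lambda_\alpha\le1/w\le L$, we get
\[
\mathbb ES\asymp LH,\qquad\mathbb ES^2\lesssim L^2H+L^2H^2\lesssim(LH)^2 .
\]
By the Paley--Zygmund and Markov inequalities there is $\Omega\subset\A^L$, with $\PP_L(\Omega)\gtrsim1$, whose words satisfy $S\ge2c_1LH$ and have at most $C_2bL$ letters in $\B$. By \eqref{qm},
\[
|Z_\omega|\le2^Le^{-S(\omega)}\le e^{-S(\omega)/2}\le\delta:=e^{-c_1LH}\qquad(\omega\in\Omega).
\]
Each such word occurs in the periodic sequence and $P>L$. Hence $\delta\ge e^{-\Lambda}/2$.

\emph{Step 3: the sets $S_n$.} For $y$ in the domain of $\Theta$ with $\Theta(y)\ne q_0$, let $j'$ be the first index with $F^{j'}\Theta(y)\notin Z_{\alpha_{j'}}$. Consider the indices $1\le j\le j'$ such that $\alpha_{j-1}\in\B$ and at most $C_2bL$ of the letters $\alpha_j,\dots,\alpha_{j'-1}$ are in $\B$. For each of them, put $y$ in $S_n$, where $n$ is the time at which its orbit passes through $\pi F^j\Theta(y)$ on the way from $F^{j-1}\Theta(y)$ to $F^j\Theta(y)$. The orbit does not meet $J$ between $\Theta(y)$ and that time, so (i) holds. Each $y$ lies in at most $C_2bL+1\lesssim KN$ of the sets, so (ii) holds with $M\asymp K$.

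Write $g_{[j]}=g_{\alpha_0\dots\alpha_{j-1}}$. Call the side of $q_j$ which $g_{[j]}$ maps to the side in (A3) the \emph{active} side. It depends only on $j$ modulo $P$. Say that $j\in[1,P]$ has \emph{type} $\omega\in\Omega$ if $\alpha_{j-1}\in\B$ and $q_j\in Z_\omega$.

Suppose that $j$ has type $\omega$, and let $x\in V\setminus Z_\omega$ lie on the active side of $q_j$ with $|x-q_j|\ge\delta$. For $i\ge0$ put $x_i=g_{[j+iP]}(x)$ and $t_i=-\log|x_i-q_0|$. If $\Theta(y)=x_i$, then $j+iP$ is one of the indices chosen for $y$, because $x\notin Z_\omega$. By bounded distortion,
\[
e^{t_i}|g_{[j+iP]}'(x)|\ge\frac1{2|x-q_j|},\qquad|t_{i+1}-t_i-\Lambda|\le\log2,\qquad e^{-t_0}\ge\frac{\delta e^{-\Lambda}}4\ge e^{-3\Lambda}.
\]
So the $t_i$ start at or below $s_0$ and increase to infinity in steps of at most $2\Lambda$. As $\psi$ is non-increasing, $\sum_{t_i\ge s_0}\psi(t_i)\ge c_0w/(2\Lambda)$. The indices $j+iP$ therefore contribute to the density in (iii), at the point $\pi(x)$, at least a constant times
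\begin{equation}\label{spike}
\frac1{|\pi'(x)|}\,\frac{|Y|}w\sum_{t_i\ge s_0}\psi(t_i)e^{t_i}|g_{[j+iP]}'(x)|\gtrsim\frac1{\Lambda|x-q_j|}.
\end{equation}

\emph{Step 4: summing the contributions.} Since the sequence is balanced, each $\omega\in\Omega$ is the type of $\gtrsim Pb|Z_\omega|/\sigma_L$ indices. At least half of these have the same active side. After discarding words of at most half the $\PP_L$-measure of $\Omega$, we may assume that this side is the same for all $\omega\in\Omega$, say the right side. Let $Z=\bigcup_{\omega\in\Omega}Z_\omega$. Then $|Z|\gtrsim\sigma_L\ge e^{-10K}$.

Let $E_0$ be the set of $x\in Z$ such that $|Z\cap[x-r,x]|\ge r|Z|/12$ for all $0<r\le1$. Any compact subset of $Z\setminus E_0$ is covered, with multiplicity at most two, by subintervals of an interval of length $3$ in which $Z$ has density less than $|Z|/12$. Hence $|E_0|\ge|Z|/2$. For $x\in E_0$, integration by parts gives
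\[
\int_{Z\cap[x-1,\,x-2\delta]}\frac{dy}{x-y}\ge\frac{|Z|}{12}\log\frac1{2\delta}-1\gtrsim\sigma_LLH ,
\]
provided $w_0$ is small in terms of $K$. If $y$ in the domain of integration lies in $Z_\omega$ and $j$ has type $\omega$, then $x\notin Z_\omega$ and $\delta\le x-q_j\le2(x-y)$. Summing \eqref{spike} and using \eqref{Lam}, we find that the density at $\pi(x)$ is
\[
\gtrsim\frac1\Lambda\cdot\frac{Pb}{\sigma_L}\cdot\sigma_LLH\gtrsim bL\gtrsim KN .
\]
For $K$ large this exceeds $4N$. Finally $|\pi(E_0)|\gtrsim e^{-10K}|Y|$, which gives (iii).
\end{proof}

We turn to the maps that will be perturbed. Call $a$ \emph{preperiodic} if the orbit of $v$ avoids $0$ and some $q=f^m(v)$ is a repelling periodic point. For an open interval $V\ni0$, let $\K(V)$ be the set of points whose orbit never meets $V$.

\begin{lemma}\label{pre}
If $a$ is preperiodic, then all periodic orbits are repelling, every $\K(V)$ is uniformly expanding and has measure zero, and the preimages of $0$ are dense in $I$.
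\end{lemma}

\begin{proof}
The critical values and the endpoints of $I$ land on repelling orbits. So the first two claims follow from the theorems of Singer and Ma\~n\'e. In particular $\K(V)$ contains no interval. It has measure zero by the argument for \eqref{porous} below.

Let $V_0$ be a neighbourhood of $0$ that misses the orbits of the critical values. Every branch with image in $V_0$ extends to a branch onto $V_0$. Suppose a compact interval $T$ contains no preimage of $0$. As all periodic orbits are repelling, its images are pairwise disjoint, so their lengths tend to $0$. They meet every neighbourhood of $0$, so they tend to $0$ along a subsequence. Koebe's estimate for the extensions onto $V_0$ then gives $|T|=0$.
\end{proof}

\begin{definition}\label{special}
A preperiodic parameter $a_0$ is \emph{special} if $f_a^m(v_a)=q(a)$ does not hold for all $a$ near $a_0$, where $q(a)$ is the continuation of $q$. In {\rm(U)} we also require that every interval has an image containing $[-p,p]$ in its interior.
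\end{definition}

The parameter $2$ is special in both families. In (U) this holds because, by Lemma \ref{pre}, every interval has an image containing a neighbourhood of $-1$ in $I$, and hence an image equal to $I$.

We put $U=(p/3,2p/3)$ and $U^+=(p/4,3p/4)$ in (U). In (L) we put $U=(-2/3,-1/3)$ and $U^+=(-3/4,-1/4)$.

\begin{lemma}\label{cover}
Let $a$ be special. Then every interval contains a branch onto a neighbourhood of $\overline{U^+}$, and its images cover the interior of the core. Points with a finite orbit avoiding $0$ are dense. In {\rm(U)} we have $f^2(0)<-p$, and $f(x)>x$ on $(-1,0]$.
\end{lemma}

\begin{proof}
In (L), every interval contains a branch onto some $(0,\varepsilon)$, hence onto some $(-1,-1+\varepsilon')$, hence onto $(-1,v)$.

In (U), the first fixed point in $(-1,0]$, if there were one, would not be repelling. So $f(x)>x$ there. If $f^2(0)\ge-p$, then $[-p,p]$ is invariant under $f^2$, contrary to Definition \ref{special}. The first two images of $[-p,p]$ cover the core. Every interval contains a branch onto an interval with endpoint $p$. The inverse of $f|(0,1)$ maps $(0,v)$ into itself, and its iterates converge to $p$, from alternate sides. Otherwise $f$ would map some interval in $[0,v]$ homeomorphically onto itself, contrary to Lemma \ref{pre}. This gives the branch onto a neighbourhood of $\overline{U^+}$.

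In both families every short interval near $0$ is covered by one of its own images, continuously on a subinterval. So periodic points accumulate at $0$, and their preimages under branches are dense by Lemma \ref{pre}.
\end{proof}

\subsection{The perturbation}

\begin{lemma}\label{perturb}
There are $M,\eta>0$, depending only on the family, with the following property. Let $a_0$ be special and $k\ge1$. Arbitrarily close to $a_0$ there is a special $a\ne a_0$ for which finitely many $(M,\eta)$-overloaded intervals, each shorter than $1/k$, cover the core up to a set of measure less than $1/k$.
\end{lemma}

\begin{proof}
We shall verify (A3) with $c_0$ depending only on the family, and we take $K,M,\eta,w_0$ from Lemma \ref{load}.

\emph{Step 1: the interval $V$.} Let $q=f^m(v)$ be as in the definition of $a_0$. Let $\gamma$ be the orientation-preserving contraction fixing $q$ that is a local inverse of an iterate of $f$. For a sequence $a\to a_0$, the point $f_a^m(v_a)$ lies strictly on one side of $q(a)$. Choose a preimage $y'$ of $0$ close to $q$ on that side, and let $y'_j$ be the point near $v$ with $f^m(y_j')=\gamma^j(y')$. Let $\Sigma$ be the closure of the union of the orbit of $v$ and the orbits of the $y'_j$, each stopped just before it hits $0$. This set is countable and compact, and $0\notin\Sigma$.

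Next choose $y$ close to $q$, with a finite orbit avoiding $0$, on the side containing $f^{m+1}(x)$ for small $x<0$. The solutions $x_j<0$ of $f^{m+1}(x_j)=\gamma^j(y)$ tend to $0$, and the orbits of all $f(x_j)$ stay a fixed distance from $0$. In (U) the same holds for $-x_j$. In (L) the same argument at the fixed point $-1$ gives such points to the right of $0$.

We can thus fix an open interval $V^+\ni0$ with closure disjoint from $\Sigma$, and then an arbitrarily small $V=(u_-,u_+)\ni0$, symmetric in (U), whose endpoints have finite orbits and satisfy
\begin{equation}\label{nice}
f^n(u_\pm)\notin\overline{V^+}\qquad(n\ge1).
\end{equation}
The points $u_\pm$ and $y'_j$ continue to a fixed neighbourhood of $a_0$, where \eqref{nice} still holds. From now on $a$ lies in this neighbourhood, which we shrink when needed.

By \eqref{nice}, an interval mapped into $V^+$ by some $f^n$, $n\ge1$, lies in $V$ or is disjoint from $V$. Pull $V^+$ back along an orbit that first enters $V$ at time $n$. All the intervals obtained are disjoint from $V$, so the pullback is a branch. Hence each component of $I\setminus\K$, where $\K=\K(V)$, is mapped onto $V$ by a branch which extends onto $V^+$. We call these components \emph{landing domains}. The components of $V\cap f^{-1}(I\setminus\K)$, taken on each side of $0$ in (L), are the \emph{return domains}.

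Put $D=2$ in (U) and $D=\min(2,\sqrt\rho)$ in (L). By Koebe we may take $V$ so small that the following hold.
\begin{itemize}
\item A branch onto $V$ which extends onto $V^+$ has distortion at most $D$, and its domain is at most a quarter of the extended domain.
\item Landing domains are shorter than $1/k$ and than $\dist(\Sigma,V^+)/2$. At $a_0$, those whose closure meets $\Sigma\cup\{0\}$ have total length less than $1/(3k)$.
\item In (U), $\ell(|x|)\ge4$ on $V\setminus\{0\}$, and $\varphi'/\varphi$ is decreasing on $(0,u_+)$.
\end{itemize}
At $a_0$, choose a finite family $\Y$ of landing domains which meet the interior of the core, have closures disjoint from $\Sigma\cup\{0\}$, and cover the core up to measure $1/(2k)$. By Lemma \ref{cover}, each $Y\in\Y$ is an iterate of some return domain before its return. These finitely many domains continue to nearby parameters.

Until the end of Step 3, $C$ denotes constants depending only on $a_0$ and $V$. There is $\beta\in(0,1)$ such that for all intervals $T\subset I$ and all $0<t<1$,
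\begin{equation}\label{porous}
|\{x\in T:\dist(x,\K)\le t|T|\}|\le Ct^\beta|T| .
\end{equation}
Indeed, the uniform expansion of $f_{a_0}$ outside a slightly smaller neighbourhood of $0$ persists for nearby $a$. So a short interval around a point of $\K$ is mapped with bounded distortion to an interval of definite length. That interval contains a gap of $\K$ of definite length, since $\K$ lies in a small neighbourhood of the nowhere dense set obtained at $a_0$. Thus every interval contains a subinterval of definite relative length that misses $\K$. Repeated subdivision gives \eqref{porous}.

\emph{Step 2: the interval $J$.} Choose $a'$ close to $a_0$ with $f^m_{a'}(v_{a'})$ on the side of $q(a')$ selected above. Then choose $j$ large, and let $Y_0$ be the landing domain containing $y_j'$, with landing time $n_0$. As the parameter moves from $a_0$ to $a'$, the point $v$ crosses $Y_0$. So there is a parameter interval $\Delta$ on which $v$ stays in $\overline{Y_0}$ and passes from the left endpoint to the right endpoint. We orient $\Delta$ accordingly.

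Each $f^i(Y_0)$ with $i<n_0$ is a landing domain containing a point close to $\Sigma$. It is therefore disjoint from $V^+$ and from the members of $\Y$. When $v\in Y_0$, it follows that $Y_0$ is the only landing domain whose extension contains $v$. Hence every return domain other than
\[
W=\{x\in V:f(x)\in Y_0\}
\]
is mapped onto $V$ by a branch which extends onto $V^+$, with extended domain in $V\setminus\{0\}$. Put $G=f^{n_0+1}|W$. Bounded distortion on $Y_0$ gives
\begin{equation}\label{slope}
\frac{\ell(|x|)}D\le\frac{|x||G'(x)|}{|G(x)-G(0)|}\le D\,\ell(|x|).
\end{equation}

In (U), $G$ is even. We assume it has a minimum at $0$; otherwise interchange left and right. Along $\Delta$ the value $G(0)$ moves from $u_+$ to $u_-$. When $G(0)\le0$, the map $G$ has a positive fixed point $z$. By \eqref{slope} the slope at any such point is at least $2$, so $z$ is unique and continuous in $a$. Let $a_1$ be the last parameter in $\Delta$ with $G(0)=-z$. Put $J=(-z,z)$ and $z_*=-z$.

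In (L), $G$ is increasing on $W\subset(u_-,0]$, and $G(0)$ moves from $u_-$ to $u_+$. Let $a_1$ be the last parameter with $G(0)=0$. At and just beyond $a_1$, the map $G$ has a negative fixed point $-z$. It is unique, since the slope there is at least $\sqrt\rho$. Put $J=(-z,0)$ and $z_*=0$.

In both cases $G(0)$ lies outside $\overline J$, next to $z_*$, for parameters just beyond $a_1$. By taking $a'$ close to $a_0$ and $j$ large, we make $a_1$ as close to $a_0$, and $w=|J|/|V|$ as small, as we like.

\emph{Step 3: the scheme.} Let $a$ be equal to or just beyond $a_1$. For $x\in W\setminus\overline J$ we have $|G(x)-G(0)|\ge|x|\ge z$. So \eqref{slope} and the bound on $\ell$ give
\begin{equation}\label{exp}
\lambda_0\le|G'(x)|\le w^{-C},
\end{equation}
where $\lambda_0=2$ in (U) and $\lambda_0=\sqrt\rho$ in (L).

Define $F$ almost everywhere on $V\setminus J$ as follows: apply $G$ until the orbit leaves $W$, and then apply the first return map to $V$. Each monotone branch of $G$ covers the half of $V\setminus\{0\}$ into which these orbits leave. So every component of the domain of $F$ is mapped onto $V$ by a branch which extends onto $V^+$, with extended domain in $V$. The same is then true of all compositions, and of their compositions with the landing branches of $\Y$. This gives the distortion bounds in (A1) and (A2), and shows that the components have length at most $|V|/4$.

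We claim that most components are not too short. For small $t$, call $x\in V$ \emph{bad} if $|x|<t$ or $\dist(f(x),\K)\le t\varphi(|x|)$. By Koebe, $f$ has uniformly bounded distortion on each interval where $\varphi(|x|)$ runs through $[2^{-i-1},2^{-i}]$, $i\ge1$. So the bad set has measure at most $Ct^\beta$, by \eqref{porous}. If $x\notin W$ is not bad, its return domain has length at least
\[
C^{-1}t\,\varphi(|x|)/\varphi'(|x|)=C^{-1}t|x|/\ell(|x|)\ge t^C .
\]
Take $t=w^{2/\beta}$. The map $G^i$ has at most two branches on the set of points that remain in $W\setminus\overline J$ for $i$ steps, and each expands by at least $\lambda_0^i$. Therefore, outside a set of measure $Cw^2$, a point of $V\setminus J$ leaves $W$ within $C\log(1/w)$ steps, at a point which is not bad. By \eqref{exp}, its component has length at least $\exp(-C\log^2(1/w))$.

At $a_1$, let $\A$ index the components longer than $e^{-1/w}|V|$. For small $w$ they cover more than a proportion $1-2w$ of $V$. So they form a scheme satisfying (A1), with $w<w_0$.

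Each $Y\in\Y$ satisfies (A2). Indeed, an orbit meets $Y$ at most once between two visits to $V$, and not at all if it starts in $W$. Also $b>w$ for small $w$, since $\B$ contains the return domain through $Y$ fixed in Step 1.

Fix $L$ with $K/w<L<2K/w$, an $L$-balanced sequence for this scheme, and $P$. All these conditions persist for the continued scheme just beyond $a_1$. From now on we measure lengths in units of $|V|$.

\emph{Step 4: the choice of $a$.} We need components $Z^i$ of the domain of $F$ which tend to $z_*$ from outside $J$. In (U), fix a return domain $R\subset(0,u_+)\setminus W$, and let $Z^i$ be the negative component that lands in $R$ after $i$ steps of $G$. In (L), let $Z^i=f_+^{-1}f_-^{-i}(V)$, where $f_\mp$ are the left and right branches of $f$. Let $q^i\in Z^i$ be the point with $F(q^i)=q_0$. Pullbacks towards a repelling fixed point have bounded distortion. Hence
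\begin{equation}\label{size}
|Z^i|\ge c'|q^i-z_*|,
\end{equation}
with $c'>0$ independent of $i$ and of the parameter near $a_1$.

By the intermediate value theorem, there are parameters $a$ beyond $a_1$ and arbitrarily close to it, and large $i$, such that
\[
G(0)=q^i .
\]
We take $a$ to be a boundary point of the set of solutions. Then $a$ is preperiodic, and this relation does not hold identically near $a$. Put $\varepsilon=|G(0)-z_*|$; it tends to $0$ as $a\to a_1$.

In Steps 5 and 6, $\theta(x)$ is obtained by iterating $G$ inside $J$ until the orbit leaves $J$ into $Z^i$, and then applying $F$. Such an orbit meets no $Y\in\Y$ before its last visit to $J$. So $\nu(x,\tau(x))=0$, as (A3) requires. If $x$ is the last point in $J$, then $|FG(x)-q_0|$ is the image of $\varphi(|x|)$ under a diffeomorphism that fixes $0$ and has distortion at most $4$. Thus $s=-\log|FG(x)-q_0|$ satisfies
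\begin{equation}\label{ds}
\frac14\,\frac{\varphi'}{\varphi}(|x|)\le\Bigl|\frac{ds}{dx}\Bigr|\le4\,\frac{\varphi'}{\varphi}(|x|).
\end{equation}

\emph{Step 5: {\rm(A3)} for the family {\rm(U)}.} Let $(-r,r)$ be the set where $G<-z$. Then $r\to0$ as $a\to a_1$. Each component of $J\setminus[-r,r]$ is mapped by $G$ onto $J$. So all branches of the first entry from $J$ to $(-r,r)$ extend onto $J$, and have distortion at most $2$ when $r$ is small. Almost every point of $J$ does enter, by Lemma \ref{pre}. The first entry map therefore pushes $\Leb_J$ to a measure with density at least $w/(4r)$.

Fix $s_0\ge3\Lambda$, large and independent of $a$. For $s\ge s_0$, let $x(s)\in(0,r)$ be the point with coordinate $s$. By \eqref{ds}, the $s$-density is at least
\[
\psi(s)=\frac w{16r}\,\frac\varphi{\varphi'}(x(s)),\qquad\text{and}\qquad\int_s^\infty\psi\ge\frac{w\,x(s)}{64\,r}.
\]
The function $\psi$ is non-increasing, because $\varphi'/\varphi$ and $x(s)$ are both decreasing. By \eqref{size} and bounded distortion,
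\[
\frac{\varphi(x(s))}{\varphi(r)}\ge\frac{G(x(s))-G(0)}{2\varepsilon}\ge\frac{c'e^{-s}}4 .
\]
For $s=s_0+2\Lambda$ the right side stays bounded below as $a\to a_1$. Since $\ell\to\infty$ at $0$, this forces $x(s)/r\to1$. So (A3) holds with $c_0=1/100$.

\emph{Step 6: {\rm(A3)} for the family {\rm(L)}.} Here implied constants depend only on $\rho$. Write $G(x)=\varepsilon-A(|x|^\rho)$ on $J$. By Koebe, $yA'(y)/A(y)$ lies in $[1/D,D]$ and equals $1+O(A(y)/z)$. Use the coordinate $x=-ze^{-t}$ on $J$, and write $\varepsilon=ze^{-t_*}$. Then $t_*\to\infty$ as $a\to a_1$. Where $G<0$, it becomes an increasing map $\Gamma$ with $\Gamma(0)=0$ and
\[
\Gamma'(t)=\rho\,\frac{yA'(y)}{A(y)}\bigl(1+e^{\Gamma(t)-t_*}\bigr),\qquad y=|x|^\rho .
\]
Hence $\Gamma'\ge\sqrt\rho$. Wherever $\Gamma(t)\le t_*$ we also have
\begin{equation}\label{Gam}
\Gamma'(t)=\rho\exp\Bigl(O\bigl(e^{-\Gamma(t)}+e^{\Gamma(t)-t_*}\bigr)\Bigr).
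\end{equation}

Let $T=[\rho^{-2/3}t_*,\rho^{-1/3}t_*]$. Choose $n$ so that the left endpoint $t'$ of $\Gamma^{-n}(T)$ lies in $[1,\Gamma(1))$. Then $t'\lesssim1$, and $n\to\infty$ as $t_*\to\infty$. Orbits starting at $t\ge1/2$ increase by at least $(\sqrt\rho-1)/2$ at each step, so the errors in \eqref{Gam} have bounded sum. Thus $(\Gamma^n)'\asymp\rho^n$ from $1/2$ up to the right endpoint of $\Gamma^{-n}(T)$. In particular
\[
|T|\asymp t_*\ge\Gamma^n(1)-\Gamma^n(1/2)\gtrsim\rho^n .
\]
So $\Gamma^{-n}(T)$ contains an interval $[t',t'+c]$ with $c\asymp1$. On it, Lebesgue measure has $t$-density $ze^{-t}\asymp w$. Its image under $\Gamma^n$ has density $\gtrsim w\rho^{-n}$ on a subinterval of $T$ of length $\asymp\rho^n$.

For $t\in T$ we have $A(|x|^\rho)\lesssim z\exp(-\rho^{1/3}t_*)=o(\varepsilon)$. By \eqref{size}, the point $G(x)$ lies in $Z^i$, and its coordinate $s$ tends to infinity uniformly as $a\to a_1$. By \eqref{ds}, $ds/dt\asymp1$. So the $s$-density is at least a constant $\psi\asymp w\rho^{-n}$ on an interval $[s_0,s_1]$, where $s_0\ge3\Lambda$ and $s_1-s_0\asymp\rho^n\to\infty$. Extending $\psi$ by zero gives (A3) with $c_0=c_0(\rho)$.

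\emph{Step 7: conclusion.} By Lemma \ref{load}, every $Y\in\Y$ is $(M,\eta)$-overloaded for $f_a$. These intervals cover the core up to measure less than $1/k$ if $a$ is close to $a_0$.

It remains to check the last condition of Definition \ref{special} in (U). By Lemma \ref{pre}, every interval has an image containing a neighbourhood of $0$. A further image contains a one-sided neighbourhood of $q_0$, and then, under iterates of $F^P$, the whole corresponding side of $q_0$ in $V$. Return domains have closures in $V$ and accumulate at both ends of $V$. So this side contains a return domain other than $W$, and that domain is mapped onto $V$. Finally, some image of $V$ contains $[-p,p]$ in its interior, since this holds at $a_0$ and is an open condition. Hence $a$ is special.
\end{proof}

\subsection{The construction and proof of exactness}

We can now prove Theorem \ref{t3}. The set $X$ contains $2$, and by Lemma \ref{perturb} it has no isolated points. In (U), Lemma \ref{cover} and continuity give $f^2(0)\le-p$ and $f(x)\ge x$ on $[-1,0]$ for all $a\in X$. So in both families the core is mapped onto itself and contains $U$.

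Let $\mathcal O_k$ be the set of $a\in X$ satisfying the covering conclusion of Lemma \ref{perturb}. It is open in $X$ by Lemma \ref{obstruction}, and dense by Lemma \ref{perturb}.

Let $\mathcal O_k'$ be the set of $a\in X$ with the following two properties.
\begin{itemize}
\item[(a)] There are finitely many intervals shorter than $1/k$, whose union has measure greater than $2-1/k$, each mapped onto $U$ by a branch that extends onto a neighbourhood of $\overline{U^+}$.
\item[(b)] In (U), some image of $U$ contains $[-p,p]$ in its interior. In (L), $U$ contains a branch onto a neighbourhood of $0$.
\end{itemize}
Both conditions are open. We show that they hold at every special parameter. For (b) this is Definition \ref{special} or Lemma \ref{pre}.

For (a), take $V_0$ as in the proof of Lemma \ref{pre}, and a smaller neighbourhood $V_1$ of $0$ with closure in $V_0$. Almost every $x$ visits $V_1$ infinitely often. The corresponding pullbacks of $V_1$ shrink to $x$, because the preimages of $0$ are dense. By Lemma \ref{cover} and Koebe, a definite proportion of each small pullback is filled by an interval as in (a). By the density theorem, such intervals cover almost all of $I$. Finitely many of them give (a).

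By Baire's theorem, $\bigcap_k(\mathcal O_k\cap\mathcal O'_k)$ is a dense $G_\delta$ subset of $X$. Fix $a$ in this set.

\medskip
We first show that $f$ is conservative and exact on the core. Let $E$ have positive measure. By (a) and the density theorem, $E$ has density arbitrarily close to $1$ in some of the intervals in (a). Koebe's estimate gives
\[
\inf_n|U\setminus f^n(E)|=0 .
\]
By (b), finitely many images of $U$ cover the interior of the core, and two consecutive images overlap in an interval. Since $f$ is piecewise Lipschitz, we obtain two conclusions.

First, the images of $E$ cover almost all of the core. Applied to $E$ and to $f(E)$, this shows that $f$ is ergodic and conservative there. Second, $|f^n(E)\cap f^{n+1}(E)|>0$ for some $n$. An ergodic, bi-measurable, non-singular map for which this holds for every $E$ of positive measure is exact, by a lemma of Miernowski and Nogueira \cite[Lemma 2.1]{MN}.

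Finally, suppose that $\mu$ is an acim. Its density $h$ is finite almost everywhere. By (a), almost every orbit enters the core, so invariance shows that the core has positive $\mu$-measure. Hence for some $t>0$ the set $A=\{t\le h\le2t\}$ meets the core in a set of positive Lebesgue measure. For large $k$, the density theorem shows that one of the overloaded intervals $Y$ provided by $\mathcal O_k$ satisfies
\[
|Y\setminus A|<\frac{\eta}{M+1}|Y| .
\]
This contradicts Lemma \ref{obstruction}, and Theorem \ref{t3} is proved. \qed

\begin{remark}
Flatness and the discontinuity are essential only for (A3). At a turning point of finite order, the points leaving $J$ in Step 5 are spread over an essentially bounded range of the coordinate $s$, so they cannot be made to follow a long periodic orbit. This is why the method does not reach the quadratic family. The upper bound on $\ell$ is used only in Step 3, and it is natural to ask whether it can be dropped.
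\end{remark}

\end{document}
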